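\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\sC}{\mathsf C}
\newcommand{\fAlb}{\mathfrak{Alb}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ddiv}{div}

\begin{document}
\title[Effective characterization of abelian varieties for log pairs]{A sharp effective characterization of abelian varieties for log pairs in zero and positive characteristic}
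\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a projective pair whose Albanese variety has dimension $\dim X$. In characteristic $p>0$ we prove that $X$ is birational to an ordinary abelian variety if the Frobenius stable log plurigenera in two degrees $m$ and $2m$ equal $1$. Nothing is assumed about the singularities, the index of $K_X+\Delta$ or separability, and the degree $2m$ cannot be lowered. The main step is a surjectivity theorem for the Albanese map that holds for an arbitrary Weil divisor. In characteristic $0$ we show that one log plurigenus suffices for log canonical pairs, and we find the optimal bound on it.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Kawamata \cite{Kaw81}, a smooth complex projective variety with $\kappa(X)=0$ and irregularity $\dim X$ is birational to an abelian variety. Koll\'ar \cite{Kol95}, Ein--Lazarsfeld \cite{EL97} and Chen--Hacon \cite{CH01} made this effective, and Hacon--Pardini \cite{HP02} and Jiang \cite{Jia11} weakened the conditions on the plurigenera further. In characteristic $p>0$, non-effective analogs are due to Hacon, Patakfalvi and Zhang \cite{HP16,HPZ19}.

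Wang \cite[Theorem 1]{Wan16} extended the characterization to pairs $(X,\Delta)$. In characteristic $0$ he needs one log plurigenus equal to $1$ for klt pairs, and two for log canonical pairs. In characteristic $p$ he needs the asymptotic condition $\kappa_S(K_X+\Delta)=0$, and the index of $K_X+\Delta$ must be prime to $p$.

The closest later work is that of Baudin \cite{Bau25}. For $\Delta$ integral, he proves that the Albanese morphism is surjective with connected fibers, onto an ordinary abelian variety, if $S^0(X,\Delta;K_X+\Delta)\ne0$ and $h^0(2(K_X+\Delta))=1$. To obtain birationality he adds separability or a bound on a higher plurigenus. For fractional $\Delta$, or when the first Frobenius stable section has degree $m>1$, his result \cite[Theorem E]{Bau25} again assumes $\kappa_S=0$ and index prime to $p$. This leaves the following question.

\begin{question}
How many log plurigenera are needed to characterize abelian varieties? In characteristic $p$, do finitely many Frobenius stable ones suffice?
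\end{question}

Put $D_m=\lfloor m(K_X+\Delta)\rfloor$ and
\[
P_m(X,\Delta)=h^0(X,D_m),\qquad P^S_m(X,\Delta)=\dim S^0(X,\Delta;D_m).
\]
The second number is defined in characteristic $p$, and is at most the first. We write $\mathfrak a_X:X\dashrightarrow\fAlb(X)$ for the Albanese map and $a_X:X\to\Alb(X)$ for the Albanese morphism.

\begin{thmx}[Theorems \ref{mainp} and \ref{main0}]\label{A}
Let $(X,\Delta)$ be a projective pair over an algebraically closed field $k$, with $\dim\fAlb(X)\ge\dim X$ or $\dim\Alb(X)\ge\dim X$. Assume either of the following.
\begin{enumerate}[label={\rm(\alph*)}]
\item ${\rm char}(k)=0$, the pair is log canonical, and $0<P_m(X,\Delta)<2\lfloor m/2\rfloor$ for some $m\ge2$.
\item ${\rm char}(k)=p>0$ and $P^S_m(X,\Delta)=P^S_{2m}(X,\Delta)=1$ for some $m\ge1$.
\end{enumerate}
Then $X$ is birational to an abelian variety, which is ordinary in case {\rm(b)}.
\end{thmx}

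Theorem \ref{A} contains all three cases of \cite[Theorem 1]{Wan16}. Part (a) applies whenever a single $P_m$ with $m\ge2$ equals $1$, and $\kappa_S(K_X+\Delta)=0$ implies (b) for a suitable $m$.

Both parts are sharp for every $m$. In (a) the value $2\lfloor m/2\rfloor$ cannot be allowed (Example \ref{ex0}). For (b), there is a pair on a ruled surface over a curve of genus $2$ with $P^S_l=1$ for all $m\le l\le 2m-1$ (Example \ref{exp}).

Part (b) comes from the next result, in which the divisor need not be related to $K_X+\Delta$.

\begin{thmx}[Propositions \ref{surj} and \ref{conn}]\label{B}
Let $(X,\Delta)$ be a projective pair in characteristic $p>0$, and $M$ a Weil divisor with $S^0(X,\Delta;M)\neq0$. Let $a$ be the Albanese map or the Albanese morphism of $X$, with target $A$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $\dim S^0(X,\Delta;2M)=1$, then $a$ is surjective and $A$ is ordinary.
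\item If $\dim S^0(X,\Delta;4M)=1$, then $a$ is an algebraic fiber space. When $M=K_X+\Delta$, the hypothesis of {\rm(1)} is enough.
\item If $\dim S^0(X,\Delta;pM)=1$, then $a$ is separable.
\end{enumerate}
\end{thmx}

The case $M=0$ is that of $F$-split pairs, treated by Ejiri \cite{Eji19}. We leave two points open. We do not know whether $4M$ can always be replaced by $2M$ in (2). We also do not know whether a single $P^S_m$ with $m\ge2$ suffices in Theorem \ref{A}(b) for log canonical pairs, since the pairs in Example \ref{exp} are not log canonical when $m\ge2$.

The difficulty in (1) is that a Frobenius stable section need not be fixed by any Cartier module structure on $\cO_X(M)$, so the generic vanishing theory of \cite{HP16} does not apply. Instead we attach to the section a set of $p$-power torsion points of $\hat A$. A Manin--Mumford argument of Boxall \cite{Box95} shows that its closure is a finite union of cosets, and a coloring argument then bounds $\dim a(X)$ from below.

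For connectedness we follow the strategy of Chen--Hacon \cite{CH01} and Pareschi \cite{Par12}, which Baudin \cite{Bau25} brought to characteristic $p$: one looks for a positive dimensional family of sections of opposite twists. Here these sections must in addition be Frobenius stable. Purely inseparable covers are excluded by constructing a logarithmic form. In characteristic $0$ we adapt the method of Koll\'ar and Hacon--Pardini \cite[Section 5]{HP02} to log canonical pairs.

\section{Notations and preliminaries}

The field $k$ is algebraically closed. A \emph{projective pair} is a normal projective variety $X$ with an effective $\mathbb Q$-divisor $\Delta$. We require $K_X+\Delta$ to be $\mathbb Q$-Cartier only when the pair is said to be log canonical. As in \cite{Wan16}, an \emph{algebraic fiber space} is a surjective morphism with connected fibers.

\subsection{Albanese map and Albanese morphism}
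The map $\mathfrak a_X$ is universal for rational maps to abelian varieties, and $a_X$ is universal for morphisms. Hence $\Alb(X)$ is a quotient of $\fAlb(X)$. On the normalization $X'$ of its graph, $\mathfrak a_X$ becomes $a_{X'}$. We call $\mathfrak a_X$ surjective, or an algebraic fiber space, if $a_{X'}$ is so.

For $A=\Alb(X)$, pullback identifies $\hat A$ with $(\Pic^0X)_{\rm red}$. We regard points $\alpha\in\hat A$ as rigidified line bundles, write their group law additively, and omit pullbacks. A \emph{coset} is a translate of an abelian subvariety. For a coherent sheaf $\cG$ we put $V^0(\cG)=\{\alpha\in\hat A: H^0(\cG\otimes\alpha)\ne0\}$, a closed set.

\subsection{Frobenius stable sections}
Until Section \ref{zero}, the characteristic is $p>0$ and $q=p^e$ denotes a power of $p$. For a subsheaf $\cG$ of the function field, $\cG^{1/q}\cong F^e_*\cG$ is the sheaf of its $q$-th roots. The superscript $\infty$ on a field or a structure sheaf denotes its perfection. For a map $\phi$ we put $\phi^{1/q}(x)=\phi(x^q)^{1/q}$.

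The sheaves $\cA_q=\cO_X(\lfloor(q-1)\Delta\rfloor)^{1/q}$ increase with $q$. Let $\cA\supseteq\cO_X^\infty$ be their union. For a Weil divisor $M$ put
\[
S^0_q(X,\Delta;M)=\{\phi(1):\phi\in{\rm Hom}_{\cO_X}(\cA_q,\cO_X(M))\},\qquad S^0(X,\Delta;M)=\bigcap_qS^0_q(X,\Delta;M).
\]
We abbreviate these to $S^0_q(M)$ and $S^0(M)$. For index prime to $p$ this is the definition used in \cite{HP16,Wan16,Bau25}. The Hom spaces are finite dimensional. Therefore $S^0_q(M)=S^0(M)$ for $q\gg0$, and every element of $S^0(M)$ is $\phi(1)$ for some $\phi:\cA\to\cO_X(M)$. We extend all such maps $k(X)$-linearly.

Let $\sC$ be the Cartier operator, and $\theta$ a rational top form with $\ddiv\theta=K_X$. By duality, the maps $\cA_q\to\cO_X(M)$ are exactly
\begin{equation}\label{dual}
x^{1/q}\longmapsto \sC^e(tx\theta)/\theta,\qquad t\in H^0\big(qM-(q-1)K_X-\lfloor(q-1)\Delta\rfloor\big).
\end{equation}
If $\phi$ is such a map and $N$ is a Weil divisor, then
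\begin{equation}\label{ideal}
\phi(y)\in S^0_q(M+N+\alpha)\quad\text{for }y\in H^0(\cO_X(qN)^{1/q}\otimes\alpha).
\end{equation}
Indeed, $x\mapsto\phi(xy)$ has the required target on the smooth locus, hence everywhere. If $\phi$ is defined on $\cA$, then $\phi(y)\in S^0(M+N+\alpha)$. In particular $S^0_q(M)\cdot H^0(N)\subseteq S^0_q(M+N)$. So if $S^0(M)\ne0$, then $\dim S^0(jM)$ is positive and non-decreasing for $j\ge1$.

\begin{lemma}\label{model}
Let $\mu:X'\to X$ be a birational morphism of normal projective varieties. If $\Delta'\ge0$ and $M'$ push forward to $\Delta$ and $M$, then $S^0(X',\Delta';M')\subseteq S^0(X,\Delta;M)$. Equality holds if $\Delta'$ is the strict transform and the exceptional coefficients of $M'$ are large.
\end{lemma}
\begin{proof}
The inclusion follows from \eqref{dual}. Take a Cartier divisor $H$ with $H\ge M$ and $H\ge M-K_X$. Every $t$ in \eqref{dual} lies in $H^0(qH)=H^0(q\mu^*H)$. So $t$ satisfies \eqref{dual} on $X'$ once $M'\ge\mu^*H$ and $M'-K_{X'}\ge\mu^*H$ along the exceptional divisors.
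\end{proof}

The next lemma is a Frobenius stable form of the argument of \cite[Proposition 2.1]{EL97}.

\begin{lemma}\label{move}
Let $A=\Alb(X)$ and suppose $\dim S^0(2N)=1$. There is no positive dimensional coset $T\subseteq\hat A$ such that, for every $q$, the set $\{\alpha:S^0_q(N+\alpha)\ne0\}$ meets both $T$ and $-T$ in dense subsets.
\end{lemma}
\begin{proof}
Suppose $T$ exists, and fix $q$ with $S^0_q(2N)=S^0(2N)$. By semicontinuity $H^0(N-\alpha)\ne0$ for all $\alpha\in T$. Thus for infinitely many $\alpha$ there are nonzero $\sigma\in S^0_q(N+\alpha)$ and $\sigma'\in H^0(N-\alpha)$. Their product spans $S^0(2N)$. So the zero divisor of $\sigma$ is one of the finitely many effective subdivisors of a fixed divisor. But it determines $\alpha$, a contradiction.
\end{proof}

\subsection{Ordinary abelian varieties and generic vanishing}
Let $A$ be an abelian variety of dimension $g$. Let $G_q\subseteq\hat A$ be the kernel of the dual of the Frobenius isogeny $A^{1/q}\to A$. The Poincar\'e bundle $\mathcal P$ has a unique trivialization $u$ on $A^{1/q}\times G_q$ respecting the rigidification along $0\times G_q$. These trivializations are compatible as $q$ varies.

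The identity components $G_q^0$ form the local-local part of the $p$-divisible group of $\hat A$. This is a formal Lie group ${\rm Spf}\,k[[x_1,\dots,x_d]]$, and $d=0$ exactly when $A$ is ordinary.

Suppose $A$ is ordinary. Put $\Gamma_q=\hat A(k)[q]$, a group of order $q^g$, and $\Gamma=\bigcup\Gamma_q$. For $\gamma\in\Gamma_q$ we obtain $u_\gamma\in H^0(\cO_A^{1/q}\otimes\gamma)$, with $u_\gamma u_{\gamma'}=u_{\gamma+\gamma'}$. Since $A^{1/q}\to A$ is a $\mu_q^g$-torsor,
\begin{equation}\label{fourier}
\cO_A^{1/q}=\bigoplus_{\gamma\in\Gamma_q}\gamma\cdot u_{-\gamma}.
\end{equation}

Over finite fields the following lemma is due to Boxall \cite{Box95}, whose argument we follow.

\begin{lemma}\label{boxall}
If $A$ is ordinary, every irreducible component of the closure of a subset of $\Gamma$ is a coset.
\end{lemma}
\begin{proof}
Let $T$ be a component. After dividing $\hat A$ by the reduced stabilizer of $T$, we may assume that no nonzero point stabilizes $T$. We must show that $T$ is a point.

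Choose a normal finitely generated $\mathbb F_p$-algebra $R\subset k$ over which $T$ and the points of $\Gamma_{p^2}$ are defined, and over which $\hat A$ spreads out to an abelian scheme with ordinary fibers. The \'etale quotient of its $p$-divisible group is a local system on $\Spec R$. So the Frobenius of a closed point lifts to some $\sigma\in{\rm Aut}(k/R)$ with only finitely many fixed points in $\Gamma$.

In ${\rm End}(\Gamma)=M_g(\mathbb Z_p)$ we have $\sigma\equiv1\pmod{p^2}$. Hence $\sigma^{p^j}-1=p^j\epsilon_j(\sigma-1)$ with $\epsilon_j$ invertible. If $\gamma\in T\cap\Gamma$ and $(\sigma-1)\gamma$ has order $p^{j+1}$, then $\sigma^{p^j}\gamma-\gamma$ has order $p$, while $\sigma^{p^j}\gamma\in T$. So all but finitely many points of the dense set $T\cap\Gamma$ lie in the proper closed subset $\bigcup_{0\ne z\in\Gamma_p}T\cap(T-z)$. This forces $\dim T=0$.
\end{proof}

Recall that homogeneous vector bundles on $A$ correspond to sheaves of finite length on $\hat A$ under the Fourier--Mukai transform \cite{Muk81}. They are the iterated extensions of elements of $\hat A$. They are closed under Frobenius pullback and under taking images of maps between them.

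\begin{lemma}\label{gv}
Let $\cG$ be coherent on $A$, with a map $\rho:F^e_*\cG\to\cG$. If $V^0(\cG)$ is finite, then some iterate of $\rho$ factors through a homogeneous vector bundle. If $V^0(\cG)$ is empty, some iterate is zero.
\end{lemma}
\begin{proof}
Let $\Lambda_n$ be the Fourier--Mukai transform of the Grothendieck dual of $F^{ne}_*\cG$. It lies in degrees $[-g,0]$. By \cite[Theorem 3.1.1, Lemma 3.1.2, Corollary 3.2.1]{HP16}, we have $\varinjlim\mathcal H^i(\Lambda_n)=0$ for $i<0$, and $\mathcal H^0(\Lambda_0)$ has support $-V^0(\cG)$.

A composite of $g$ maps between complexes in degrees $[-g,-1]$ vanishes if each map is zero on cohomology. So for $n\gg0$ the map $\Lambda_0\to\Lambda_n$ factors through the finite length sheaf $\mathcal H^0(\Lambda_0)$. Now transform back.
\end{proof}

\section{Results in characteristic $p>0$}

By Lemma \ref{model} it is enough to prove Theorem \ref{B} for the Albanese morphism, except in the case $M=K_X+\Delta$ of (2), which is treated in Proposition \ref{conn}. We begin with parts (1) and (3).

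\begin{proposition}\label{surj}
Let $(X,\Delta)$ be a projective pair with Albanese morphism $a:X\to A$. Suppose $S^0(M)\ne0$ and $\dim S^0(2M)=1$. Then $A$ is ordinary and $a$ is surjective. If also $\dim S^0(pM)=1$, then $a$ is separable.
\end{proposition}
\begin{proof}
Replace $M$ by the zero divisor of a nonzero element of $S^0(M)$. Then $M\ge0$, there is a map $\phi:\cA\to\cO_X(M)$ with $\phi(1)=1$, and $S^0(2M)=k$.

\emph{Step 1: $A$ is ordinary.} The sections $(\phi\otimes1)(u^{\pm1})$ of $\cO_X(M)\otimes\mathcal P^{\pm1}$ on $X\times G^0_q$ are compatible as $q$ varies. They define formal sections $\sigma^\pm$ over $k[[x]]=k[[x_1,\dots,x_d]]$, both equal to $1$ at $x=0$. We have $\sigma^+\sigma^-=(\phi\otimes1)(u\sigma^-)$. By \eqref{ideal}, every coefficient of this power series lies in $S^0(2M)=k$. Hence $\sigma^+\sigma^-=c$ is a unit of $k[[x]]$.

Let $\Spec R$ be a smooth affine open subset of $X$ on which $M=\ddiv s$, and trivialize the formal bundle $\mathcal P$ over it. Then $s\sigma^\pm$ are elements of the regular domain $R[[x]]$ with product $cs^2$. The prime divisors of $s$ in $R[[x]]$ are extended from $R$. Hence the ideal $(s\sigma^+)$ is extended from an ideal of $R$, and setting $x=0$ shows that this ideal is $(s)$. So $\sigma^+$ is a unit of $R[[x]]$.

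Thus $\sigma^+$ trivializes $\mathcal P$ on $X_{\rm sm}\times G^0_q$, and by normality on $X\times G_q^0$. Since $\hat A\to\Pic X$ is a closed immersion, $G^0_q=0$. So $A$ is ordinary.

\emph{Step 2: $a$ is surjective.} Put
\[
w_\gamma=\phi(u_\gamma)\in S^0(M+\gamma),\qquad \Sigma=\{\gamma\in\Gamma:w_\gamma\ne0\}.
\]
By Lemma \ref{boxall} the components of $\overline\Sigma$ are cosets. By Lemma \ref{move} no positive dimensional component contains $0$. Hence
\[
\Sigma\setminus\{0\}\subseteq\bigcup_{i=1}^n(\tau_i+\hat B_i),\qquad\tau_i\in\Gamma\setminus\hat B_i,
\]
for some abelian subvarieties $\hat B_i$.

Translation by $\tau_i$ partitions $(\hat A/\hat B_i)(k)$ into cycles of length at least $2$. Color this set with three colors so that points differing by $\tau_i$ have different colors. Together these give a coloring of $\Gamma$ with $3^n$ colors. So for each $q$ there is a monochromatic subset $I\subseteq\Gamma_q$ with $|I|\ge q^g/3^n$, where $g=\dim A$. For $\gamma,\gamma'\in I$ we have
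\begin{equation}\label{orth}
\phi(u_\gamma u_{-\gamma'})=w_{\gamma-\gamma'}=\begin{cases}1&\gamma=\gamma',\\0&\gamma\ne\gamma'.\end{cases}
\end{equation}
Let $Y=a(X)$, and trivialize the bundles $\gamma$ at its generic point. The $u_\gamma$ with $\gamma\in I$ become elements of $k(Y)^{1/q}$. By \eqref{orth} they are linearly independent over $k(X)$, hence over $k(Y)$. Thus $q^g/3^n\le q^{\dim Y}$ for all $q$, and $Y=A$.

\emph{Step 3: separability.} Suppose $S^0(pM)=k$ and $\gamma\in\Sigma\cap\Gamma_p$. Then $w_\gamma^p$ is a nonzero constant, so $w_\gamma$ trivializes $\gamma$ on $X$ and $\gamma=0$. Hence \eqref{orth} holds with $I=\Gamma_p$. By \eqref{fourier}, the fields $k(A)^{1/p}$ and $k(X)$ are then linearly disjoint over $k(A)$.
\end{proof}

\subsection{Separable covers of ordinary abelian varieties}\label{covers}
In this subsection $A$ is ordinary, and $b:Z\to A$ is a finite separable surjection from a normal variety such that $b^*$ is injective on $\hat A(k)$. We view sheaves on $Z$ as sheaves on $A$. Put $L=k(A)$ and $K=k(Z)$.

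By separability $K^\infty=K\otimes_LL^\infty$. So \eqref{fourier} gives every $x\in K^\infty$ a unique finite expansion
\[
x=\sum_{\gamma\in\Gamma}x_\gamma u_{-\gamma},
\]
where $x_\gamma$ is a rational section of $\gamma$ on $Z$. Define the $K$-linear map $\pi:K^\infty\to K$ by $\pi(x)=x_0$. Then $x_\gamma=\pi(xu_\gamma)$. The map $\pi^{1/q}$ truncates the expansion to $\Gamma_q$, so $\pi\circ\pi^{1/q}=\pi$.

Put $\cT=\pi(\cO_Z^\infty)$. The trace of $K^\infty/L^\infty$ commutes with $\pi$, so $\Tr_{K/L}\cT\subseteq\cO_A$. Thus the $\cO_Z$-module $\cT$ lies in the inverse different and is coherent. Fix an effective divisor $H$ on $A$ with $\cT\subseteq\cO_Z(b^*H)$.

We also need a variant. Let $0\ne E\subseteq K$ be an $L$-subspace closed under $r$-th powers, where $r>1$ is a power of $p$. Put $\cO_E=\cO_Z\cap E$ and $\cT_E=\bigcup_q\pi(\cO_E^{1/q})$, with $q$ running through the powers of $r$. This is a nonzero coherent $\cO_A$-submodule of $\cT=\cT_K$. For these $q$ we have $\pi(\cT_E^{1/q})=\cT_E$. Consequently:
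\begin{equation}\label{coeff}
\parbox{0.85\textwidth}{if $q\alpha\in V^0(\cT_E)$, then taking a $q$-th root gives $0\ne x\in H^0(\cT_E^{1/q}\otimes\alpha)$, and its coefficients satisfy $x_\gamma\in H^0(\cT_E\otimes(\alpha+\gamma))$ for $\gamma\in\Gamma_q$.}
\end{equation}

Call a coset $T\subseteq\hat A$ \emph{stable} if, for every $q$, the $\alpha\in T$ with $\pi(H^0(\cT^{1/q}\otimes\alpha))\ne0$ are dense in $T$. These images decrease with $q$, so it is enough to check infinitely many $q$.

An abelian subvariety $\hat B\subseteq\hat A$ is dual to a smooth quotient $c:A\to B$ with connected fibers. Let $K_B$ be the algebraic closure of $k(B)$ in $K$. Then $K_B/k(B)$ is separable and $K/K_B$ is regular. Let $\Omega$ be an algebraic closure of $K_B$, and $Z_B$ the normalization of $A\times_B\Spec\Omega$ in the field $K\otimes_{K_B}\Omega$. Let $N_B\subseteq\hat A(k)$ be the group of line bundles that become trivial on $Z_B$. It contains $\hat B$, and taking norms shows that the index is finite. In particular $N_B$ is closed.

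\begin{lemma}\label{component}
The set $V^0(\cT_E)$ is nonempty. Each of its components of maximal dimension is a stable coset $\tau+\hat B$, where $\tau\in N_B$ has finite order prime to $p$.
\end{lemma}
\begin{proof}
The set $V=V^0(\cT_E)$ is nonempty by Lemma \ref{gv}. By \eqref{coeff} we have $V\subseteq rV$. So multiplication by $r$ permutes the components of maximal dimension. After replacing $r$ by a power, it fixes each of them. Below, $q$ and $q_0$ are powers of $r$.

Let $T$ be such a component, and $\hat B$ the reduced identity component of its stabilizer. The set $J=\{\gamma\in\Gamma:T+\gamma\subseteq V\}$ is finite modulo $\hat B$. Hence $q_0J\subseteq\hat B$ for some $q_0$.

Fix $q\gg q_0$, let $\alpha\in T$ be general, and take $x$ as in \eqref{coeff}. By generality, $x_\gamma=0$ unless $\gamma\in J$. In
\[
y=x^{q_0}=\sum_{\gamma\in J} x_\gamma^{q_0}u_{-q_0\gamma}
\]
every $u_{-q_0\gamma}$ is pulled back from $B$. So $y$ is defined over $K\cdot k(B)^\infty$, and gives a nonzero rational section of $q_0\alpha$ on $Z_B$. Its power $y^{q/q_0}=x^q$ has poles bounded by the pullback of $H$. If $q/q_0$ exceeds the coefficients of this pullback, $y$ has no poles. As $q_0\alpha$ is numerically trivial, this means $q_0\alpha\in N_B$.

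It follows that $T=q_0T\subseteq N_B$, so $T$ is a coset of $\hat B$. Since $rT=T$, we can write $T=\tau+\hat B$ with $(r-1)\tau=0$.

If $\gamma\in J$, then $r$ also fixes the component $T+\gamma$. Hence $(r-1)\gamma\in\hat B$, and so $\gamma\in\hat B$. For general $\alpha\in T$ there is therefore $\gamma\in\Gamma_q\cap\hat B$ with $\pi(xu_\gamma)\ne0$, where $xu_\gamma\in H^0(\cT^{1/q}\otimes(\alpha+\gamma))$. As $\Gamma_q$ is finite, the points $\alpha+\gamma$ so obtained are dense in $T$. Thus $T$ is stable.
\end{proof}

\begin{proposition}\label{symmetric}
If $b$ is not \'etale, there is a positive dimensional coset $T$ such that $T$ and $-T$ are both stable.
\end{proposition}
\begin{proof}
\emph{Step 1: $V^0(\cT)$ is infinite} (compare \cite[Section 3.3]{Bau25}). Otherwise, by Lemma \ref{gv}, some surjection $\pi:\cT^{1/q}\to\cT$ factors through a homogeneous bundle $\mathcal U$. Its adjoint $\cT\to F^{e!}\cT$ is injective, because an element is determined by its coefficients. The adjoint factors through $F^{e!}\mathcal U\cong F^{e*}\mathcal U$. So $\cT$ is the image of a map $\mathcal U\to F^{e*}\mathcal U$, and is homogeneous.

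Expansion gives $\cT^{1/p}\subseteq\cT\otimes\cO_A^{1/p}$, that is, $\cT\subseteq F^*\cT$. These are homogeneous bundles of equal rank, so they are equal. In other words $\cT=\cO_A\cdot\cT^p$. All $q$-th powers of a local section of $\cT$ then have poles bounded by $b^*H$, so the section is regular and $\cT=\cO_Z$. Thus $\cO_Z$ is locally free over $\cO_A$ and generated by $p$-th powers. So $b$ is \'etale, a contradiction.

\emph{Step 2.} Lemma \ref{component} now gives a stable coset $\tau+\hat B$ of positive dimension. If $\tau\in\hat B$, we are done. Otherwise, consider all pairs $(\hat B,\tau)$ with $\tau\in N_B\setminus\hat B$ of finite order prime to $p$, and choose one with $\dim\hat B$ minimal. We have $\hat B\ne0$ because $b^*$ is injective. It suffices to prove that $-\tau+\hat B$ is stable, since the same argument applies to $(\hat B,-\tau)$.

Let $n$ be the order of $\tau$, and write $\tau=\cO_A(D)$ and $nD=\ddiv f$. As $\tau\in N_B$, the function $f$ is an $n$-th power in $K\otimes_{K_B}\Omega$. By Kummer theory $f=z^n\lambda$ with $z\in K^*$ and $\lambda\in K_B^*$. The space $E=(L\cdot K_B)z$ is closed under $r$-th powers when $r\equiv1\pmod n$.

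Choose a dense open $U\subseteq B$ such that the normalization $W$ of $U$ in $K_B$ is \'etale over $U$ and $\lambda$ is a unit on $W$. Then $Z'=W\times_BA$ is the normalization of $c^{-1}(U)$ in $L\cdot K_B$, and it is \'etale over $A$. Over $U$ we have $\ddiv z=b^*D$, so
\[
\cO_E=z\,\cO_{Z'}(D)\cong\tau\otimes c^*\cO_W.
\]
Locally this is $z'\cO_{Z'}$, where $z'^n$ is a unit of $\cO_{Z'}$. Since $Z'$ is \'etale over $A$, we get $\cO_E^{1/q}=\cO_A^{1/q}\cdot\cO_E$ for every power $q$ of $r$. Hence $\cT_E=\cO_E$ over $U$.

The sheaf $\cT_E$ is torsion free, so restricting sections to a general fiber of $c$ gives $V^0(\cT_E)\subseteq-\tau+\hat B$. Let $\tau_1+\hat B_1$ be a component of $V^0(\cT_E)$ as in Lemma \ref{component}. It misses $0$, so $\tau_1\in N_{B_1}\setminus\hat B_1$. By minimality it equals $-\tau+\hat B$, which is therefore stable.
\end{proof}

\subsection{Connectedness of the fibers}

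\begin{proposition}\label{conn}
Let $(X,\Delta)$ be a projective pair and $M$ a Weil divisor with $S^0(M)\ne0$. Assume that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\dim S^0(4M)=1$, or
\item $\Delta$ is integral, $M=K_X+\Delta$ and $\dim S^0(2M)=1$.
\end{enumerate}
Then $\mathfrak a_X$ and $a_X$ are algebraic fiber spaces.
\end{proposition}
\begin{proof}
In case (ii), \eqref{dual} identifies $S^0(M)$ with the stable image of $\sC$ on $H^0(\omega_X(\Delta))$. So it contains a form $\theta\ne0$ with $\sC\theta=\theta$. On a higher birational model, choose an integral $\Delta'\ge0$ that pushes forward to $\Delta$ and bounds the poles of $\theta$. By Lemma \ref{model}, hypothesis (ii) persists there. So in both cases it suffices to treat the Albanese morphism $a:X\to A$. By Proposition \ref{surj}, $a$ is surjective and $A$ is ordinary.

\emph{Step 1.} We construct a divisor $N\ge0$ with $\dim S^0(2N)=1$, and a $k(X)$-linear map $\Psi:k(X)^\infty\to k(X)$ with $\Psi(1)=1$, such that for all $q\ge p$ and $\alpha\in\hat A$,
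\begin{gather}
\Psi\circ\Psi^{1/q}=\Psi,\qquad\Psi(\cO_X(N)^{1/q})\subseteq\cO_X(N),\label{psi1}\\
\Psi\big(H^0(\cO_X(N)^{1/q}\otimes\alpha)\big)\subseteq S^0_q(N+\alpha).\label{psi2}
\end{gather}
In case (ii), take $N=\ddiv\theta+\Delta$ and $\Psi(x^{1/q})=\sC^e(x\theta)/\theta$, and use \eqref{dual}.

In case (i), normalize $M$ and $\phi$ as in Proposition \ref{surj}, and take $N=2M$. Let $\psi$ be the restriction of $\phi$ to $k(X)^{1/p}$. Since $N\le pM$, it maps $\cO_X(N)^{1/p}$ into $\cO_X(N)$. Define $\Psi=\psi\circ\psi^{1/p}\circ\dots\circ\psi^{1/p^{e-1}}$ on $k(X)^{1/q}$. These maps are compatible because $\psi(1)=1$, and they satisfy \eqref{psi1}. Applying \eqref{ideal} to the outermost factor gives \eqref{psi2}.

\emph{Step 2: the set $\Sigma=\{\gamma\in\Gamma:\Psi(u_\gamma)\ne0\}$ is finite.} We have $\Psi(u_\gamma)=\Psi(\Psi(u_{p\gamma})^{1/p})$, so $p\Sigma\subseteq\Sigma$. If $\Sigma$ were infinite, it would be dense in a positive dimensional coset $\gamma+\hat B$ with $\gamma\in\Gamma$, by Lemma \ref{boxall}. Multiplying by a power of $p$, it would be dense in $\hat B$. This contradicts \eqref{psi2} and Lemma \ref{move}.

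\emph{Step 3.} Let $K$ be the separable algebraic closure of $L=k(A)$ in $k(X)$, and $b:Z\to A$ the normalization of $A$ in $K$. Then $a$ factors through $Z$, and Section \ref{covers} applies. Choose $q_0$ with $\Sigma\subseteq\Gamma_{q_0}$. Then
\[
\Psi=\Psi\circ\pi^{1/q_0}\quad\text{on }K^\infty,
\]
because both sides are $K$-linear and agree on every $u_\gamma$. This has two consequences.

First, $\Psi(\cT^{1/q_0})=\Psi(\cO_Z^\infty)\subseteq\cO_X(N)$. So $\Psi^{1/q}$ maps $\cT^{1/qq_0}$ into $\cO_X(N)^{1/q}$. By \eqref{psi1} and \eqref{psi2},
\[
\Psi\big(H^0(\cT^{1/qq_0}\otimes\alpha)\big)\subseteq S^0_q(N+\alpha).
\]
Second, if $x\in K^\infty$ and $\pi(x)\ne0$, then $\Psi(x)\ne0$. Indeed, we may rescale so that $\pi(x)=1$, and then
\[
\Psi\big(\Psi(x)^{1/q_0}\big)=\Psi(x^{1/q_0})=\Psi\big(\pi(x)^{1/q_0}\big)=1.
\]

Thus for every $q$, the $\alpha$ with $S^0_q(N+\alpha)\ne0$ are dense in every stable coset. By Lemma \ref{move} and Proposition \ref{symmetric}, $b$ is \'etale. Then $Z$ is an abelian variety by the Serre--Lang theorem, and the universal property of $a$ makes $b$ an isomorphism. So the finite part of the Stein factorization of $a$ is purely inseparable, and the fibers of $a$ are connected.
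\end{proof}

\subsection{The characterization}

\begin{theorem}\label{mainp}
Let $(X,\Delta)$ be a projective pair with $\dim\fAlb(X)\ge\dim X$. If $P^S_m(X,\Delta)=P^S_{2m}(X,\Delta)=1$ for some $m\ge1$, then $\mathfrak a_X$ is birational and $\fAlb(X)$ is ordinary.
\end{theorem}
\begin{proof}
Since $2D_m\le D_{2m}$, Theorem \ref{B}(1) applies to $M=D_m$. So $A=\fAlb(X)$ is ordinary of dimension $g=\dim X$, and $k(X)$ is finite over $L=k(A)$. Choose a basis $\omega_1,\dots,\omega_g$ of $H^0(\Omega^1_A)$ fixed by $\sC$, and put $\omega=\omega_1\wedge\dots\wedge\omega_g$.

\emph{Step 1: lifting forms.} Let $X'$ be the normalized graph of $\mathfrak a_X$, and $K$ the separable closure of $L$ in $k(X)$. Choose $q$ with $k(X)\subseteq K^{1/q}$. The sheaf $\cO_{X'}\cap K$ defines a normal projective variety $Y$, with morphisms
\[
Y^{1/q}\to X'\to Y\to A.
\]
The first two are finite and purely inseparable.

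Let $\eta$ be a $\sC$-fixed rational top form on $Y$. Let $\tilde\eta$ be the Grothendieck trace to $X'$ of the corresponding form on $Y^{1/q}$. Traces commute with $\sC$, which is the trace of Frobenius. Hence $\tilde\eta$ is $\sC$-fixed and $\Tr_{X'/Y}\tilde\eta=\sC^e\eta=\eta$. The poles of $\tilde\eta$ lie over those of $\eta$. In particular $\theta=\tilde\omega$ is a nonzero $\sC$-fixed form without poles on $X'$, hence without poles on $X$.

\emph{Step 2: reduction to the purely inseparable case.} We claim that $\dim S^0(X,0;2K_X)\le1$. If $m\ge2$, multiplication by $\theta^{m-2}$ and by a generator of $S^0(X,\Delta;D_m)$ embeds $H^0(2K_X)$ into $S^0(X,\Delta;D_{2m})$. If $m=1$, then \eqref{dual} gives $H^0(D_1-\lfloor(q-1)\{\Delta\}\rfloor)\ne0$ for all $q$, so $\Delta$ is integral. Then $S^0(X,0;2K_X)\subseteq S^0(X,\Delta;D_2)$, again by \eqref{dual}. This proves the claim.

By Lemma \ref{model} we may replace $(X,\Delta)$ by $(X',0)$. We take $K_X=\ddiv\theta\ge0$, so that $S^0(K_X)=S^0(2K_X)=k$. Proposition \ref{conn}(ii) now gives $K=L$. Thus $k(X)\subset L^\infty$, and $Y\to A$ is birational. Suppose that $k(X)\ne L$.

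\emph{Step 3: a nonconstant unit.} Let $\pi:L^\infty\to L$ be the constant term of \eqref{fourier}. It induces the only splitting of $\cO_A\to\cO_A^{1/q}$, so $\pi(x^{1/q})\omega=\sC^e(x\omega)$ for $x\in L$. Hence $\Tr_{X/Y}(x\theta)=\pi(x)\omega$ for $x\in k(X)$. Put $\Psi(x^{1/q})=\sC^e(x\theta)/\theta$ for $x\in k(X)$. Then
\[
\pi(\Psi(x^{1/q}))\,\omega=\Tr_{X/Y}\sC^e(x\theta)=\sC^e(\pi(x)\omega)=\pi(x^{1/q})\,\omega,
\]
so $\pi\circ\Psi=\pi$. Put $w_\gamma=\Psi(u_\gamma)\in S^0(K_X+\gamma)$. The coefficients of any $x\in k(X)$ are then $x_\gamma=\pi(xu_\gamma)=\pi(xw_\gamma)$.

Choose $0\ne x\in k(X)$ with $\pi(x)=0$. We have $1=\pi(x\cdot x^{-1})=\sum_\gamma x_\gamma(x^{-1})_{-\gamma}$. So there is $\gamma\ne0$ with $w_\gamma w_{-\gamma}\ne0$. This product lies in $S^0(2K_X)=k$. Therefore the rational section $w_\gamma$ of $\gamma$ has no zeros or poles outside $\Supp K_X$. Its divisor is nonzero, because $\gamma$ is nontrivial on $X$. For $q\gg0$ we obtain a nonconstant function $v=w_\gamma^q\in L$ which is a unit on $X\setminus\Supp K_X$.

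\emph{Step 4: a logarithmic form.} On $A$, write $\ddiv v=p^jD$, where some component $D_0$ of $D$ has coefficient prime to $p$. The class of $D$ is torsion, so it lies in the divisible group $\hat A(k)$. Hence $D+pD'=\ddiv h$ for some divisor $D'$ and some $h\in L$. After renumbering, $\omega_2\wedge\dots\wedge\omega_g$ restricts to a nonzero form on $D_0$. Put
\[
\eta=\frac{dh}{h}\wedge\omega_2\wedge\dots\wedge\omega_g.
\]
This form is $\sC$-fixed and has a pole along $D_0$.

Along a prime divisor $G$ of $Y$, the form $\eta$ has at most a simple pole, with residue ${\rm ord}_G(h)\,(\omega_2\wedge\dots\wedge\omega_g)|_G$. If $G$ is exceptional over $A$, its image has dimension at most $g-2$, so the residue is zero. The residue is also zero if $p$ divides ${\rm ord}_G(h)$. So the poles of $\eta$ on $Y$ are strict transforms of components of $D$. By Step 3, the poles of $\tilde\eta$ lie in $\Supp K_X$.

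Hence $y=(\tilde\eta/\theta)^{1/q}$ is a section of $\cO_X(qK_X)^{1/q}$ for $q\gg0$. By \eqref{ideal},
\[
\tilde\eta/\theta=\Psi(y)\in S^0(2K_X)=k.
\]
Taking traces gives $\eta\in k\omega$, which contradicts the pole along $D_0$.
\end{proof}

\begin{example}\label{exp}
Let $k$ be uncountable and $m\ge2$. Let $C$ be a curve of genus $2$ and $\xi\in\Pic^0(C)$ very general. Let $f:X\to C$ be the ruled surface with disjoint sections $E_0,E_\infty$ such that $E_\infty\sim E_0+f^*(K_C+\xi)$. Then $\dim\Alb(X)=\dim X=2$ and $K_X\sim f^*K_C-E_0-E_\infty$. Put
\[
\Delta=2E_0+\tfrac1mE_\infty.
\]
For $m\le l\le2m-1$ we have $D_l\sim f^*(K_C-(l-1)\xi)+E_0$. Hence
\[
P_l(X,\Delta)=h^0(K_C-(l-1)\xi)+h^0(-l\xi)=1.
\]

We check that this section is Frobenius stable. By Raynaud \cite[Th\'eor\`eme 4.1.1]{Ray82}, $H^0((\cO_C^{1/p}/\cO_C)\otimes\zeta)=0$ for general $\zeta\in\Pic^0(C)$. So all iterates of Frobenius are injective on $H^1(C,(l-1)\xi)$. By duality, for each $q$ there is a map $\phi_C:\cO_C^{1/q}\to\cO_C(K_C-(l-1)\xi)$ with $\phi_C(1)\ne0$.

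Locally on $C$, take a fiber coordinate $z$ with divisor $E_0-E_\infty$. The exponents of $z$ in $\cA_q$ are $>-2$ near $E_0$ and $<1$ near $E_\infty$. So discarding the non-integral powers of $z$ defines a global $\cO_X$-linear map $\cA_q\to f^*\cO_C^{1/q}\otimes\cO_X(E_0)$ that fixes $1$. Composing with $f^*\phi_C$ shows that $P^S_l(X,\Delta)=1$ for all $m\le l\le2m-1$.

For $m=1$, take $C$ of genus $2$ and $p$-rank $1$, with $X=C\times\mathbb P^1$ and $\Delta=C\times\{0,\infty\}$. Then $P_1^S(X,\Delta)=1$.
\end{example}

\section{Results in characteristic $0$}\label{zero}

By the Lefschetz principle we take $k=\mathbb C$. We use the following count of Hacon and Pardini \cite{HP02}; see \cite[Lemma 1.4]{Jia11}.

\begin{lemma}\label{count}
Let $N_1,N_2$ be divisors on a smooth projective variety $Y$, and $T\subseteq\Pic^0(Y)$ a subvariety. If $h^0(N_1+\alpha)\ge c_1\ge1$ and $h^0(N_2-\alpha)\ge c_2\ge1$ for all $\alpha\in T$, then $h^0(N_1+N_2)\ge c_1+c_2+\dim T-1$.
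\end{lemma}

For smooth $X$ and $\Delta=0$, the next bound is due to Hacon and Pardini, and Jiang \cite{Jia11} improved it by one.

\begin{proposition}\label{surj0}
Let $(X,\Delta)$ be a projective log canonical pair with $P_m(X,\Delta)>0$, where $m\ge2$. If $\mathfrak a_X$ is not surjective, then $P_m(X,\Delta)\ge2m-2$.
\end{proposition}
\begin{proof}
By Ueno's theorem \cite[Theorem 10.9]{Uen75}, $\fAlb(X)$ has a quotient $B$, with connected kernel, in which the image $W$ of $X$ is positive dimensional and of general type. In particular $\dim B\ge2$.

By flattening there are a resolution $\nu:V\to W$, a log resolution $Y\to X$ and a morphism $f:Y\to V$ such that every divisor of $Y$ whose image has codimension at least $2$ in $V$ is exceptional over $X$. Let $h:Y\to B$ be the induced map. Let $\Delta_Y$ be the strict transform of $\frac1m\lfloor m\Delta\rfloor$ plus the reduced exceptional divisor. Since the pair is log canonical,
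\[
h^0(m(K_Y+\Delta_Y)+E)=P_m(X,\Delta)
\]
for every effective divisor $E$ exceptional over $X$.

Put $J=K_{Y/V}+\Delta_Y$ and $\mathcal F=f_*\cO_Y(mJ)\ne0$. After blowing up $Y$ further, we may assume that the image of $f^*\mathcal F\to\cO_Y(mJ)$ is $\cO_Y(mJ-E_0)$, where $E_0+\Delta_Y$ has simple normal crossing support. Put $\rho=(m-1)/m$, and fix an ample divisor $H$ on $V$. As $K_V$ is big, for some $s\gg0$ we can write
\[
K_V\sim_{\mathbb Q}\tfrac\rho sH+\nu^*H_B+R,
\]
with $H_B$ an ample $\mathbb Q$-divisor on $B$ and $R\ge0$.

The sheaf $\mathcal F$ is weakly positive, because $(Y,\Delta_Y)$ is log canonical and $m(K_Y+\Delta_Y)$ is Cartier \cite[Theorem 1.1]{Fuj17}. So for some $t\ge1$ the sheaf $({\rm Sym}^{st}\mathcal F)^{\vee\vee}(tH)$ is generically generated by global sections. Hence, for some effective $E_1$ whose image in $V$ has codimension at least $2$, the system
\[
|st(mJ-E_0)+tf^*H+E_1|
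\]
is free over the generic point of $V$. Let $G$ be a general member, and put $N=mJ+2f^*K_V+E_1$. Then
\[
N\sim_{\mathbb Q}K_Y+\Theta+h^*H_B,\qquad
\Theta=\Delta_Y+\rho E_0+\tfrac\rho{st}G+\big(1-\tfrac\rho{st}\big)E_1+f^*R\ge0.
\]

Over the generic point of $V$, the support of $\Theta$ has simple normal crossings. Take a log resolution $\mu:Y'\to Y$ which is an isomorphism over that point, and write
\[
\mu^*(K_Y+\Theta)=K_{Y'}+\sum\theta_i\Theta_i,\qquad\theta_i\ne0.
\]
Let $\Xi$ have coefficient $\lceil\theta_i\rceil-1$ along each $\Theta_i$ dominating $V$, and $\lfloor\theta_i\rfloor$ along the others. Put $\cG=(h\mu)_*\cO_{Y'}(\mu^*N-\Xi)$. This sheaf has three properties.
\begin{itemize}
\item The negative part of $\Xi$ is $\mu$-exceptional, so $\cG\subseteq h_*\cO_Y(N)$.
\item Over the generic point of $V$ we have $\Xi\le E_0$, because the coefficients of $\Delta_Y$ are at most $1$. So $\Supp\cG=W$.
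\item The divisor $\sum\theta_i\Theta_i-\Xi$ has simple normal crossing support and coefficients in $[0,1]$, and $H_B$ is ample. By the Ambro--Fujino vanishing theorem \cite[Theorem 6.3]{Fuj11}, $H^i(B,\cG\otimes\beta)=0$ for all $i>0$ and $\beta\in\hat B$.
\end{itemize}

The Fourier--Mukai transform of $\cG$ is thus a nonzero vector bundle of rank $h^0(\cG\otimes\beta)$. It is not a line bundle: the transform of a line bundle has a coset as its support, and $W$ is not a coset. So $h^0(N+\beta)\ge2$ for all $\beta\in\hat B$.

By \cite[Theorem 3]{EL97} we have $\chi(\omega_V)>0$. Generic vanishing and semicontinuity then give $h^0(K_V+\beta)\ge1$ for all $\beta\in\hat B$. Lemma \ref{count} with $T=\hat B$ shows inductively that
\[
h^0(N+jf^*K_V+\beta)\ge2+2j\qquad(j\ge0,\ \beta\in\hat B).
\]
Since $N+(m-2)f^*K_V=m(K_Y+\Delta_Y)+E_1$, the proposition follows.
\end{proof}

\begin{theorem}\label{main0}
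Let $(X,\Delta)$ be a projective log canonical pair with $\dim\fAlb(X)\ge\dim X$. If $0<P_m(X,\Delta)<2\lfloor m/2\rfloor$ for some $m\ge2$, then $\mathfrak a_X$ is birational.
\end{theorem}
\begin{proof}
Let $Y$ be a resolution of $X$. Since $2\lfloor m/2\rfloor\le2m-2$, Proposition \ref{surj0} shows that $a_Y$ is surjective, hence generically finite. In particular $h^0(K_Y)\ge1$.

Suppose that $a_Y$ is not birational. By results of Ein--Lazarsfeld and Chen--Hacon, $V^0(\omega_Y)\cap-V^0(\omega_Y)$ then has positive dimension; see \cite[Section 4, in particular Lemma 4.2]{Par12}. The components of $V^0(\omega_Y)$ are cosets \cite{GL91}, so this intersection contains a translate $T$ of an abelian subvariety $\hat B\ne0$.

Lemma \ref{count} applied to $T$ gives $h^0(2K_Y+\beta)\ge2$ for all $\beta\in\hat B$. Applied repeatedly to $\hat B$, it gives $h^0(2jK_Y+\beta)\ge2j$ for all $j\ge1$. Hence $P_m(X,\Delta)\ge h^0(mK_Y)\ge2\lfloor m/2\rfloor$, a contradiction.
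\end{proof}

\begin{example}[cf.\ \cite{HP02}]\label{ex0}
Let $C\to E$ be a double cover of an elliptic curve branched at two points $x,y$, and let $E'$ be another elliptic curve. Let $X=(C\times E')/(\mathbb Z/2)$, where the group acts by the covering involution on $C$ and by a nontrivial translation on $E'$. Then $X$ is a smooth surface of irregularity $2$ and Kodaira dimension $1$. For every $m\ge2$,
\[
P_m(X,0)=h^0\big(E,\lfloor m/2\rfloor(x+y)\big)=2\lfloor m/2\rfloor.
\]
\end{example}

\end{document}
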